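# How many relativistic Volterra lattices are there?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suris and Ragnisco found relativistic deformations of the Volterra lattice and of the Bogoyavlensky lattice of order two. Their Hamilton functions are local and affine in each variable. We determine all integrable deformations of this type, for the Bogoyavlensky lattice of any order $p$, without assuming periodicity, a bound on the degree, or a Lax representation. One additional local integral exists if and only if the Hamilton function belongs to an explicit family. This family has a free parameter on each bond of an arbitrary set of bonds lying at least $p$ sites apart. Its periodic members are Liouville integrable for all periods and all parameter values. They are classified, up to periodic canonical transformations, by the multiset of their parameters.

## 1. Introduction

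The Volterra lattice is the case $p=1$ of the Bogoyavlensky lattice (BL) [B],

$$\dot a_k=a_k\sum_{r=1}^p(a_{k+r}-a_{k-r}).\tag{1.1}$$

It has the form $\dot a_k=\{a_k,I_1\}$, where $I_1=\sum_k a_k$ and

$$\{a_i,a_j\}=\epsilon_{ij}a_ia_j,\qquad \epsilon_{ij}=\begin{cases}\operatorname{sgn}(j-i),&|i-j|\le p,\\0,&|i-j|>p.\end{cases}\tag{1.2}$$

Suris and Ragnisco [SR] looked for deformations of (1.1) analogous to the relativistic Toda lattice of Ruijsenaars [R]. By changing the Cauchy path of an integrable discretization they obtained two mirror-image lattices for $p=1$ and one lattice for $p=2$. For the latter they left the Hamiltonian structure and Liouville integrability open. Group the variables $a_k$ into pairs $(u_k,v_k)$ for $p=1$ and into triples $(u_k,v_k,w_k)$ for $p=2$. Up to a shift of the index, their systems are generated in the bracket (1.2) by

$$\begin{aligned}&\sum_k(u_k+v_k+hu_kv_k),\\ &\sum_k\big(u_k+v_k+w_k+h(w_{k-1}v_k+u_kv_k+u_kw_k)+h^2u_kw_kv_{k+1}\big).\end{aligned}\tag{1.3}$$

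Call a finite set $S\subset\mathbb Z$ *connected* if its consecutive elements differ by at most $p$, and put $a_S=\prod_{k\in S}a_k$. Both functions (1.3) have the form

$$H=\sum_k a_k+\sum_{S\ \text{connected},\ |S|\ge2}c_S\,a_S.\tag{1.4}$$

Any such $H$ defines a regular one-parameter deformation $\varepsilon^{-1}H(\varepsilon a)$ of BL. We ask which of them are integrable.

Attach a number $h_s$ to the bond between the sites $s$ and $s+1$, and call $s$ a *cut* if $h_s\ne0$. Call the sequence $h=(h_s)$ *admissible* if distinct cuts differ by at least $p$. For $p=1$ this is no restriction. Put $W_{ij}=h_i+\dots+h_{j-1}$ and

$$H_h=\sum_{\{k_1<\dots<k_r\}\ \text{connected}}a_{k_1}W_{k_1k_2}a_{k_2}W_{k_2k_3}\cdots W_{k_{r-1}k_r}a_{k_r}.\tag{1.5}$$

For admissible $h$ we call the corresponding system a *relativistic Bogoyavlensky lattice* (RBL). Our main result, Theorem 4.1, is the following.

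> *A Hamilton function (1.4) has a local integral that is not a multiple of itself if and only if it equals $H_h$ for an admissible $h$. In that case it has an infinite hierarchy of local integrals in involution.*

The functions (1.3) correspond to equal cuts placed at every $(p+1)$-st bond. A simple example outside this pattern is the deformation of the Volterra lattice with $h=(\dots,\alpha,\beta,0,\alpha,\beta,0,\dots)$:

$$\begin{aligned}\dot u_k&=u_k\big[v_k(1+\alpha u_k)(1+\beta w_k)-w_{k-1}(1+\beta v_{k-1}+\alpha\beta u_{k-1}v_{k-1})\big],\\ \dot v_k&=v_k\big[w_k-u_k+\beta v_kw_k-\alpha u_kv_k\big],\\ \dot w_k&=w_k\big[u_{k+1}(1+\alpha v_{k+1}+\alpha\beta v_{k+1}w_{k+1})-v_k(1+\alpha u_k)(1+\beta w_k)\big].\end{aligned}$$

The argument has three steps.

First, a cut can be moved by one site with an elementary canonical transformation. This produces the hierarchy (Section 3).

Second, an additional integral forces certain residues in complex time to vanish. This excludes all other Hamilton functions (Section 4).

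Third, we pass to periodic lattices, where the cuts cannot be removed (Section 5). We prove Liouville integrability, which includes the case left open in [SR], and construct explicit discretizations. We also show that different multisets of parameters give inequivalent lattices.

Several ingredients are known. Suris [S1] showed that the relativistic lattice KP hierarchy of Gibbons and Kupershmidt [GiK] keeps the undeformed quadratic bracket, and one-parameter multi-field relativistic Volterra systems are treated in his book [S2]. We therefore claim no novelty for the Hamiltonian property of (1.3). Nor do we claim it for the integrability of the undeformed periodic lattice; see [I] and the general theory of dimer integrable systems [GoK]. Our elementary transformations are the dilogarithm maps of [FV], which also occur in cluster mutations [FG]. Their products with a site-dependent parameter are classical counterparts of the boost deformations of [BBL]; see [V] for first-order classical versions. The residue test is in the spirit of Kowalevski–Painlevé analysis.

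Yamilov's classification [Y] concerns translation-invariant three-point equations, and the deformations in [EKV] change the bracket. Neither covers (1.4). To our knowledge the general family (1.5), its completeness, and the results of Section 5 for it are new. The proofs below use none of the cited results.

## 2. General framework

### 2.1 Local series

Two distinct sites are *neighbours* if they differ by at most $p$. A *link* of a finite set $S$ is a pair of consecutive elements of $S$ that are neighbours. We write $c(S)$ for the number of connected components of $S$.

**Definition 2.1.** A *local series* is a formal linear combination, with arbitrary complex coefficients, of nonconstant monomials whose variables are indexed by a connected set. A *local integral* of $H$ is a local series commuting with $H$.

The bracket of two monomials is a multiple of their product, and it vanishes unless they contain neighbouring variables. Hence local series form a Lie algebra in which degrees add, and no bracket contains a pure power $a_k^n$.

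Setting $a_k=0$ for $k\notin X$ is a homomorphism, which we call *restriction to $X$*. An identity between local series holds if and only if it holds on all finite intervals.

### 2.2 Canonical transformations

For a local series $G$ put

$$e^GF=F+\{F,G\}+\tfrac12\{\{F,G\},G\}+\cdots.$$

We shall need the birational Poisson maps

$$\tau_{k,\eta}:\ a_j\mapsto a_j(1+\eta a_k)^{\epsilon_{jk}}.\tag{2.1}$$

The map $\tau_{k,\eta}$ is the time-one flow of

$$G=\sum_{n\ge1}\frac{(-1)^{n-1}}{n^2}\,\eta^na_k^n,\tag{2.2}$$

so that $F\circ\tau_{k,\eta}=e^GF$.

### 2.3 The generating function

For an admissible $h$ and a finite set $X$ define

$$Z_h(z)=\sum_{S\subset X}z^{c(S)}\,a_S\prod_{\text{links }i<j\text{ of }S}W_{ij},\qquad \log Z_h(z)=\sum_{n\ge1}(-1)^{n-1}z^nI_n^h.\tag{2.3}$$

If $X$ splits into two parts with no neighbours between them, then $Z_h$ factorizes. So $\log Z_h$ contains only monomials with connected support. The coefficient of such a monomial does not depend on the set $X$ containing its support. Thus the $I_n^h$ are local series on $\mathbb Z$, and $I_1^h=H_h$.

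For $h=0$ we omit the superscript. The series $I_n$ is homogeneous of degree $n$ and contains each $a_k^n$ with coefficient $1/n$. Since $|S|\ge c(S)$, with equality exactly for sets without links,

$$I_n^h=I_n+\text{terms of higher degree}.\tag{2.4}$$

Let $\psi_k$ be the function $Z_h$ of an interval with a fixed left end and right end $k$. Sorting the sets $S\ni k$ by their second largest element gives the spectral problem

$$\psi_k-\psi_{k-1}=a_k\Big(z\psi_{k-p-1}+\sum_{s=k-p}^{k-1}h_s(\psi_s-\psi_{k-p-1})\Big).\tag{2.5}$$

For $p=1$ the $h_s$ enter it much like the familiar inhomogeneities of a transfer matrix.

## 3. Construction of the hierarchies

### 3.1 BL

**Theorem 3.1.** *The series $I_n$ are in involution. On $\mathbb Z$, or on any finite interval, a homogeneous local series of degree $n$ commuting with $I_1$ is a multiple of $I_n$.*

**Proof.** The function $Z_0$ is the sum of $z^{|S|}a_S$ over sets without links. A site $j$ has at most one neighbour in such a set on each side. Hence $\{a_S,a_j\}\ne0$ only if $S\cup\{j\}$ has exactly one link. Every set with exactly one link arises in this way twice, with opposite signs, by taking for $j$ either end of the link. So $\{Z_0,I_1\}=0$, and therefore $\{I_n,I_1\}=0$.

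Now consider a positive solution of (1.1) on a finite interval. The partial sums $\sum_{k\le m}a_k$ are bounded and have derivatives $\sum_{k\le m<l}\epsilon_{kl}a_ka_l\ge0$. So the solution converges to an equilibrium at which no two neighbouring variables are both nonzero. At such a point a local series reduces to its pure powers. Consequently a homogeneous local integral without pure powers vanishes on the positive orthant, and hence is zero.

On two sites $k,k+1$ an orbit runs from $(0,1)$ to $(1,0)$. So in a homogeneous integral of degree $n$ the coefficient of $a_k^n$ does not depend on $k$, and subtracting a multiple of $I_n$ leaves zero. Finally, $\{I_n,I_m\}$ is an integral by the Jacobi identity and has no pure powers, so it vanishes. ∎

### 3.2 BL → RBL

**Lemma 3.2.** *Let $h$ and $h'$ be admissible and coincide except that $(h_{k-1},h_k)=(\eta,0)$ and $(h'_{k-1},h'_k)=(0,\eta)$, where $\eta\ne0$. Then $Z_h=Z_{h'}\circ\tau_{k,\eta}$.*

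**Proof.** Since both sequences are admissible, there is no other cut in $[k-p,k+p-1]$. Put $L=[k-p,k-1]$ and $R=[k+1,k+p]$. For $i\in L$ and $j\in R$,

$$W_{ik}=\eta,\quad W_{kj}=0,\qquad W'_{ik}=0,\quad W'_{kj}=\eta.$$

Links not containing $k$ have the same weight for $h$ and $h'$.

Group each set $S\not\ni k$ with $S\cup\{k\}$. If $S$ has two elements in $L$ or two in $R$, both sets contain a link of weight zero. Otherwise the joint contribution of the two sets is the term of $S$ multiplied by the factor in the following table. The last column gives the factor by which $\tau_{k,\eta}$ multiplies $a_S$.

| $\#(S\cap L),\ \#(S\cap R)$ | in $Z_h$ | in $Z_{h'}$ | from $\tau_{k,\eta}$ |
|---|---|---|---|
| $0,\ 0$ | $1+za_k$ | $1+za_k$ | $1$ |
| $1,\ 0$ | $1+\eta a_k$ | $1$ | $1+\eta a_k$ |
| $0,\ 1$ | $1$ | $1+\eta a_k$ | $(1+\eta a_k)^{-1}$ |
| $1,\ 1$ | $1$ | $1$ | $1$ |

In every row the first factor is the product of the other two. ∎

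**Theorem 3.3.** *Let $h$ be admissible.*

a) *On a finite interval $X$ we have $I_n^h=I_n\circ\Phi$ for all $n$. Here $\Phi$ is a composition of the maps $\tau_{k,h_s}$, one for each pair $s<k$ in $X$.*

b) *The series $I_n^h$ are in involution, and the local integrals of $H_h$ are exactly the series $\sum_n\lambda_nI_n^h$.*

**Proof.** Only cuts between sites of $X$ enter $Z_h$, so delete all others. By Lemma 3.2, move the rightmost cut to the right until it has passed the last site of $X$, and delete it. Repeat with the remaining cuts. This proves a), and involutivity follows from Theorem 3.1.

The lowest homogeneous part of a local integral of $H_h$ commutes with $I_1$, so it equals some $\lambda I_n$. Subtract $\lambda I_n^h$ and continue, using (2.4). ∎

## 4. One integral → RBL

**Theorem 4.1.** *A Hamilton function $H$ of the form (1.4) has a local integral $F\notin\mathbb CH$ if and only if $H=H_h$ for an admissible sequence $h$.*

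Sufficiency is Theorem 3.3. The rest of this section proves necessity. By Theorem 3.1 the lowest part of $F$ is a multiple of some $I_n$. After subtracting a multiple of $H$ and rescaling, we may assume

$$F=I_n+\text{terms of higher degree},\qquad n\ge2.$$

### 4.1 A residue test

**Lemma 4.2.** *On a finite set $X$ let $K=I_1\circ\Phi$, where $\Phi$ is a composition of maps (2.1). Suppose that $H-K=V+O(a^{d+1})$, with $V$ homogeneous of degree $d\ge2$. Then there is a polynomial $Y$ such that*

$$\{V,I_n\}=\{Y,I_1\}.\tag{4.1}$$

**Proof.** We have $H\circ\Phi^{-1}=I_1+V+O(a^{d+1})$ and $F\circ\Phi^{-1}=I_n+\cdots$. The terms of degree $n+d$ in their bracket give (4.1), where $Y$ is the part of $F\circ\Phi^{-1}$ of degree $n+d-1$. ∎

Let $i<j$ be a link of $X$, let $y\in X$ satisfy $y>j+p$, and put $T=X\setminus\{i,j,y\}$. For $l\ne i,j$ in $X$ set $e_l=\epsilon_{li}-\epsilon_{lj}$. No site of $X$ lies between $i$ and $j$, so $e_l\in\{0,1\}$.

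The Hamiltonian flow of $a_i+a_j+a_y$ has the solutions

$$\begin{gathered}a_i=\frac{E}{1-e^{-Et}}=\frac1t+\frac E2+O(t),\qquad a_j=E-a_i,\qquad a_y=\kappa,\\ a_l=b_l\,a_i^{-e_l}\,e^{(\epsilon_{li}E+\epsilon_{ly}\kappa)t}\qquad(l\in T),\end{gathered}\tag{4.2}$$

with arbitrary constants $E,\kappa,b_l$. For $E=0$ read $a_i=1/t$.

**Lemma 4.3.** *Let a polynomial $V$ satisfy (4.1) with $n\ge2$. Let $V_0$ be its part of lowest degree in the variables $a_l$, $l\in T$. Then along every solution (4.2),*

$$\operatorname*{res}_{t=0}\,\{V_0,a_y\}=0.$$

**Proof.** Introduce the coordinates $\sigma=1/a_i$, $\mathcal E=a_i+a_j$ and $B_l=\sigma^{-e_l}a_l$ for $l\ne i,j$. Put $A_k=\sum_{l\ne i,j}\epsilon_{kl}\sigma^{e_l}B_l$. The flow of $I_1$ becomes

$$\dot\sigma=1-\sigma(\mathcal E+A_i),\qquad \dot{\mathcal E}=\mathcal EA_j-\sum_le_lB_l,\qquad \dot B_l=B_l\big(\epsilon_{lj}\mathcal E+A_l+e_l(\mathcal E+A_i)\big).$$

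This system is polynomial. Take its solution with the initial data $\sigma=0$, $\mathcal E=E$, $B_y=\kappa$, and $B_l=\varepsilon b_l$ for $l\in T$. It is holomorphic in $(t,\varepsilon)$ near the origin, with $\sigma=t(1+O(t))$. So all $a_k$ are meromorphic in $t$.

As $\varepsilon\to0$, the functions $a_i,a_j,a_y$ and $a_l/\varepsilon$ for $l\in T$ converge to (4.2), uniformly on a small circle around $t=0$.

By (4.1), $\{V,I_n\}=dY/dt$ has zero residue. The bracket respects the degree in the variables from $T$. Taking the lowest power of $\varepsilon$, we find that $\{V_0,I_n^0\}$ has zero residue along (4.2), where $I_n^0$ is the restriction of $I_n$ to $\{i,j,y\}$.

On this set $Z_0=(1+z\mathcal E)(1+za_y)$, so $I_n^0=(\mathcal E^n+a_y^n)/n$. Hence along (4.2),

$$\{V_0,I_n^0\}=E^{n-1}\frac{dV_0}{dt}+(\kappa^{n-1}-E^{n-1})\{V_0,a_y\}.$$

The claim follows for $\kappa^{n-1}\ne E^{n-1}$, and then for all $E,\kappa$ by continuity. ∎

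### 4.2 Terms of degree at least three

**Lemma 4.4.** *If $H$ agrees with an admissible $H_h$ up to degree two, then $H=H_h$.*

**Proof.** Suppose not, and let $V=\sum_{|S|=d}\gamma_Sa_S$ be the lowest nonzero part of $H-H_h$, so that $d\ge3$. By Theorem 3.3 a) and Lemma 4.2, the restriction of $V$ to any finite set satisfies (4.1).

Connected sets of size $d$ have bounded diameter. Among those with $\gamma_S\ne0$ choose one of maximal diameter, $S=\{s_1<\dots<s_d\}$.

For a finite set $U$ put $\delta_k(U)=\sum_{s\in U}\epsilon_{sk}$. Since $\delta_{s_1}(S)<0<\delta_{s_d}(S)$, there is a link $i=s_r$, $j=s_{r+1}$ with

$$\delta_j(S)>\delta_i(S).$$

The reflection $k\mapsto-k$ reverses the sign of the bracket. It preserves (4.1) and carries such a link to a link with the same property. As $d\ge3$, we may therefore assume $j\ne s_d$.

Put $y=s_d+p$ and $X=S\cup\{y\}$. The only neighbour of $y$ in $X$ is $s_d$. The set $X\setminus\{s_d\}$ is disconnected, and $X\setminus\{s_m\}$ has larger diameter than $S$ for $1<m<d$. Thus

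$$V|_X=\gamma_Sa_S+\gamma_{S'}a_{S'},\qquad S'=X\setminus\{s_1\}.$$

Moreover $\gamma_{S'}=0$ unless $s_2=s_1+p$, since otherwise $S'$ also has larger diameter than $S$.

Use (4.2) with $E=0$ and with $\kappa$ and all $b_l$ nonzero. For $U=S$ or $U=S'$,

$$\{a_U,a_y\}=a_Ua_y=C\,t^{\delta_i(U)-\delta_j(U)}e^{\kappa t},\qquad C\ne0.$$

Its residue is nonzero exactly when $\delta_j(U)>\delta_i(U)$. In particular it is nonzero for $U=S$. There are three cases.

1. If $\gamma_{S'}=0$, then $V_0=\gamma_Sa_S$.
2. If $\gamma_{S'}\ne0$ and $r\ge2$, then $s_1\in T$ and $V_0=\gamma_{S'}a_{S'}$. Here $\epsilon_{s_1j}=0$, so
$$\delta_j(S')-\delta_i(S')=\delta_j(S)-\delta_i(S)+\epsilon_{s_1i}>0.$$
3. If $\gamma_{S'}\ne0$ and $r=1$, then $V_0=V|_X$. Here $\delta_i(S')=-1$. Also $\delta_j(S')\le-1$, because in $S'$ the site $j$ has a right neighbour and no left one. So $a_{S'}$ contributes no residue.

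In each case $\{V_0,a_y\}$ has a nonzero residue, contradicting Lemma 4.3. ∎

For $p=1$ this proves Theorem 4.1: take $h_s=c_{\{s,s+1\}}$.

### 4.3 Quadratic terms

Let $p\ge2$. We write $c_{ij}$ for $c_{\{i,j\}}$, and similarly for triples.

**Lemma 4.5.** *If $i<j<l\le i+p$, then $c_{il}=c_{ij}+c_{jl}$ and $c_{ij}c_{jl}=0$.*

**Proof.** Put $y=l+p$, $X=\{i,j,l,y\}$ and $\alpha=c_{ij}$, $\beta=c_{jl}$, $\gamma=c_{ly}$. The sequence with $h_j=\beta$, $h_{y-1}=\gamma$ and no other cuts is admissible. On $X$ its Hamilton function is

$$a_i+a_j+a_y+a_l(1+\beta a_i+\beta a_j)(1+\gamma a_y).$$

Compose it with $\tau_{i,\alpha}^{-1}$, which multiplies $a_j$ and $a_l$ by $1+\alpha a_i$. We obtain

$$\begin{aligned}K={}&I_1+\alpha a_ia_j+\beta a_ja_l+(\alpha+\beta)a_ia_l+\gamma a_la_y\\&+\alpha\beta(a_i^2+2a_ia_j)a_l+\gamma\big((\alpha+\beta)a_i+\beta a_j\big)a_la_y+O(a^4).\end{aligned}$$

The proof of Lemma 4.2 applies equally when inverses of the maps (2.1) are allowed, so it applies to $K$. In (4.2) we now have $T=\{l\}$ and $a_l=be^{(\kappa-E)t}$. Therefore

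$$\operatorname{res}a_ia_l=b,\qquad \operatorname{res}a_i^2a_l=b\kappa,\qquad \operatorname{res}a_ia_ja_l=b(E-\kappa).\tag{4.3}$$

For each of these three monomials, the bracket with $a_y$ is multiplication by $\kappa$.

The quadratic part of $H-K$ is $(c_{il}-\alpha-\beta)a_ia_l$. By Lemma 4.3 and (4.3) it vanishes, which is the first claim.

Next restrict $H$ and $F$ to the set $\{\dots,i-2p,i-p,i,l,l+p,l+2p,\dots\}$. There only consecutive sites are neighbours, so we are in the case $p=1$. The restriction of $F$ contains $a_k^n/n$ with $n\geq2$, and so is not a multiple of that of $H$. The case already proved gives $c_{ily}=c_{il}c_{ly}=(\alpha+\beta)\gamma$. Replacing $i$ by $j$ gives $c_{jly}=\beta\gamma$.

Hence the cubic part of $H-K$ on $X$ is

$$V=(c_{ijl}-2\alpha\beta)a_ia_ja_l-\alpha\beta\,a_i^2a_l.$$

Lemma 4.3 and (4.3) yield $(c_{ijl}-2\alpha\beta)(E-\kappa)=\alpha\beta\kappa$ for all $E$ and all $\kappa\ne0$. Taking $E=\kappa$ gives $\alpha\beta=0$. ∎

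**End of the proof of Theorem 4.1.** Put $h_s=c_{s,s+1}$. The first identity of Lemma 4.5 gives $c_{ij}=W_{ij}$ for all neighbours $i<j$. If two successive cuts satisfied $0<s'-s<p$, the second identity for $(i,j,l)=(s,s',s'+1)$ would give $h_sh_{s'}=0$. So $h$ is admissible, and Lemma 4.4 applies. ∎

## 5. Periodic lattices

Let $h$ be admissible and $N$-periodic, with $M$ cuts per period. Then $pM\le N$.

To *periodize* an $N$-periodic local series, keep the monomials whose largest index lies in $[1,N]$ and set $a_{k+N}=a_k$. This is a homomorphism to the bracket (1.2) with $\epsilon_{ij}$ replaced by $\sum_r\epsilon_{i,j+rN}$. Indeed, both sides of the required identity sum over pairs of monomials modulo simultaneous translation. So the periodized $I_n^h$ are in involution.

### 5.1 Liouville integrability

**Theorem 5.1.** *Put $2g=N+1-\gcd(N,p)-\gcd(N,p+1)$.*

a) *If $pM<N$, the periodized $I_n^h$ are polynomials. If $pM=N$, they converge near $a=0$.*

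b) *The periodic bracket has rank $2g$ and $N-2g$ monomial Casimirs. If $g\ge1$, one can choose $g$ of the functions $I_1^h,\dots,I_{2g-1}^h$, among them $H_h$, which together with these Casimirs are functionally independent.*

*Thus RBL is Liouville integrable for every period and all values of its parameters (near $a=0$ in the case $pM=N$).*

**Proof.** a) Let $pM<N$. A link of nonzero weight contains exactly one cut. So $pM+1$ successive links of nonzero weight would contain two cuts $s$ and $s+pN$, and would have total length greater than $pN$. But their total length is at most $p(pM+1)\le pN$. Hence connected sets of nonzero weight have at most $pM+1$ elements, and $\deg I_n^h\le n(pM+1)$.

In general put $\rho_k=\psi_k/\psi_{k-1}$. Then $\log\rho_k$ collects the monomials of $\log Z_h$ with largest index $k$. So the periodized generating function is $\sum_{k=1}^N\log\rho_k$. By (2.5), the $\rho_k$ solve a periodic system $\rho_k=1+a_kR_k(z,\rho)$, with $R_k$ regular near $\rho=(1,\dots,1)$. The implicit function theorem gives convergence.

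b) *The rank.* In the coordinates $x_k=\log a_k$ the bracket is a constant circulant integer matrix. Put $\chi(\zeta)=\sum_{r=1}^p\zeta^{-r}$. For $\zeta^N=1$ the eigenvalue on the vector $(\zeta^k)$ is

$$\chi(\zeta^{-1})-\chi(\zeta)=(\zeta^{p+1}-1)\chi(\zeta).$$

It is nonzero exactly on the set $\Theta$ of those $\zeta$ with $\zeta^p\ne1$ and $\zeta^{p+1}\ne1$. This set has $2g$ elements and does not contain $\pm1$. Integer vectors in the kernel give the Casimirs. The real symplectic leaf through $x=0$ consists of the vectors

$$x_k=N^{-1/2}\sum_{\zeta\in\Theta}\xi_\zeta\zeta^k,\qquad \xi_{\bar\zeta}=\overline{\xi_\zeta}.$$

On $\Theta$ both $\chi$ and $1+\chi$ are nonzero, and

$$\bar\chi=\zeta^{p+1}\chi,\qquad 1+\bar\chi=\zeta^p(1+\chi).$$

So $\chi(\zeta)$ determines $\zeta$. The $2g$ numbers $\chi(\zeta)$, $\zeta\in\Theta$, are therefore distinct and nonzero.

*Independence for $h=0$.* Now (2.5) reads $\rho_k=1+za_k/(\rho_{k-1}\cdots\rho_{k-p})$. Its periodic solution is analytic in $(z,x)$ near $(0,0)$. For small $z>0$ put $\theta_k=\log\rho_k$, so that

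$$x_k+\log z=\log(e^{\theta_k}-1)+\sum_{r=1}^p\theta_{k-r}.$$

At $x=0$ all $\theta_k$ equal a number $\theta$. Put $\omega=1-e^{-\theta}=z+O(z^2)$ and $y_k=\theta_k-\theta$. Then

$$x_k=\frac{y_k}{\omega}+\sum_{r=1}^py_{k-r}-\frac{1-\omega}{2\omega^2}\,y_k^2+O(|x|^3).$$

On the leaf we have $\sum_k x_k=0$, so summing over $k$ gives

$$\sum_k y_k=\frac{1-\omega}{2\omega(1+p\omega)}\sum_k y_k^2+O(|x|^3).$$

To first order, the Fourier coefficients of $y$ are $\omega\xi_\zeta/(1+\omega\chi(\zeta))$. Hence

$$\sum_k\theta_k=N\theta+\frac{\omega(1-\omega)}{1+p\omega}\sum_{\zeta\in\Theta,\ \operatorname{Im}\zeta>0}f_\zeta(\omega)\,|\xi_\zeta|^2+O(|x|^3),\tag{5.1}$$

where

$$f_\zeta(\omega)=\frac1{(1+\omega\chi(\zeta))(1+\omega\chi(\bar\zeta))}.$$

The $g$ functions $f_\zeta$ have disjoint sets of poles, so they are linearly independent. A nontrivial combination of them has a numerator of degree at most $2g-2$, and so cannot be $O(\omega^{2g-1})$.

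Expand (5.1) in $z$. It follows that the quadratic parts of $I_1,\dots,I_{2g-1}$ on the leaf span all the $g$ forms $|\xi_\zeta|^2$. Choose $g$ of them that form a basis, including that of $I_1$, which is nonzero. Suitable linear combinations of the chosen integrals then equal $\text{const}+|\xi_\zeta|^2+O(|x|^3)$. These are independent on the leaf near $x=0$.

*Independence for arbitrary $h$.* Take the exterior product of the differentials of the chosen $I_n^h$ and of the logarithms of the Casimirs, and write it in the basis $dx_k$. By (2.4), the lowest homogeneous parts of its coefficients are those for $h=0$. They are not all zero. ∎

If $pM<N$ and all $h_s\ge0$, then $H_h\ge\sum_k a_k$ on the positive orthant, while $\prod_k a_k$ is a Casimir. The common level sets there are compact, so their regular components are $g$-dimensional tori.

### 5.2 RBL → explicit discrete BL

**Theorem 5.2.** *Let $0<pM<N$, and let $P$ be a period of $h$ dividing $N$. Moving every cut $P$ sites to the right by the maps (2.1) defines a birational Poisson map $\mathcal D$. It preserves the Casimirs and all $I_n^h$, and so is Liouville integrable. Moreover,*

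$$\mathcal D(a)_k=a_k+(h_1+\dots+h_P)\{a_k,I_1\}+O(h^2).$$

**Proof.** Some gap between successive cuts exceeds $p$. Move the cut at the left end of this gap by one site, together with all its translates by $P$. Lemma 3.2 applies, and the maps involved commute because $P>p$. The preceding gap now exceeds $p$, so the preceding cut can be moved, and so on. After one round every cut has advanced by one site. After $P$ rounds the sequence is again $h$.

Each step is the time-one flow of a periodic sum of functions (2.2). So it descends to the periodic lattice and preserves the Casimirs. Altogether the site $k$ is crossed by the cuts in $[k-P,k-1]$, and $\tau_{k,\eta}=\mathrm{id}+\eta\{\cdot,a_k\}+O(\eta^2)$. This gives the expansion. ∎

For $p=1$ and one cut in every second bond, the two rounds are

$$\tilde u_k=u_k\frac{1+hv_k}{1+hv_{k-1}},\qquad \tilde v_k=v_k\frac{1+h\tilde u_{k+1}}{1+h\tilde u_k}.$$

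This is the explicit discretization from which [SR] derived the relativistic Volterra lattice.

### 5.3 Inequivalence

**Theorem 5.3.** *Let $h$ and $h'$ be admissible and $N$-periodic. There is an $N$-periodic local series $G$ with $e^GH_h=H_{h'}$ if and only if the multisets $\{h_1,\dots,h_N\}$ and $\{h'_1,\dots,h'_N\}$ coincide.*

**Proof.** Local series form a group under the Campbell–Hausdorff product. Let $G_{k,n}$ be the coefficient of $a_k^n$ in $G$. These coefficients add under the product, since brackets contain no pure powers.

Work first on a finite interval containing $0$. The equation $e^GI_1=I_1$ is equivalent to $\{I_1,G\}=0$, and hence, by Theorem 3.1, to $G=\sum_n\lambda_nI_n$. By Theorem 3.3 a) and (2.2), $H_h=e^{G}I_1$ for a series $G$ with

$$G_{k+1,n}-G_{k,n}=\frac{(-1)^{n-1}}{n^2}\,h_k^n,$$

and likewise for $h'$. Consequently the equation $e^GH_h=H_{h'}$ has exactly one solution for each choice of the numbers $G_{0,n}$, $n\ge1$. Every solution satisfies

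$$G_{k+1,n}-G_{k,n}=\frac{(-1)^{n-1}}{n^2}\big((h'_k)^n-h_k^n\big).\tag{5.2}$$

By uniqueness, the solutions on growing intervals are compatible. So the same statements hold on $\mathbb Z$.

If $G$ is periodic, summing (5.2) over a period shows that the two multisets have the same power sums, and hence coincide. Conversely, if they coincide, then (5.2) gives $G_{N,n}=G_{0,n}$ for all $n$. The translate of $G$ by $N$ is then a solution with the same numbers $G_{0,n}$, so it equals $G$. ∎

In particular, consider a periodic RBL with at least one cut. If its density of cuts differs from $1/(p+1)$, or if it has two different nonzero parameters, then it is equivalent in this sense neither to BL nor to any lattice with equal cuts at every $(p+1)$-st bond, such as (1.3).

## 6. Conclusion

Within the class (1.4), the integrable deformations of the Volterra and Bogoyavlensky lattices are now known completely. The only constraint is that the cuts lie at least $p$ sites apart, and a single additional integral already enforces it. The lattices of [SR] are the members with equal cuts of density $1/(p+1)$. Every rational density up to $1/p$ occurs, with an independent parameter on each cut of a period.

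The classification keeps the bracket (1.2) fixed and assumes that $H$ is local and affine in each variable. It does not address deformations outside this class, such as the rational flows of the relativistic hierarchies. It also leaves open whether the general RBL has a second compatible Poisson bracket.
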